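\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}

\title{The price of asymmetry in Bregman near neighbor search:\\
exponentially stronger lower bounds and matching algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarantees for searching under a Bregman divergence are usually stated in terms
of its asymmetry $\mu$. Abdullah and Venkatasubramanian showed that
$c$-approximate nearest neighbor search with $r$ non-adaptive probes needs space
$n^{1+\Omega(\mu/cr)}$. They left the adaptive case open, and there was no
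high-dimensional algorithm to compare their bound with.

We determine the space exponent, up to a factor polynomial in $\mu$ and
$c/(c-1)$, for every divergence that is a sum of identical one-dimensional
terms. It is the \emph{dilation} $\Lambda$: the largest factor by which the
divergence grows when a displacement in one coordinate is stretched by
$c/(c-1)$. Adaptive $r$-probe data structures need space $n^{(1-o(1))\Lambda/r}$,
and search trees need size $n^{(1-o(1))\Lambda}$. Conversely, an exponent of
$\Lambda$ times that polynomial factor suffices in every dimension $d$, with
query time near-linear in $d$ and polylogarithmic in $n$. We also obtain
sublinear query time with space $n^{1+\gamma}\,\mathrm{poly}(d)$, for all $c>1$
and $\gamma>0$.

The largest possible dilation is exactly $(c/(c-1))^{\mu+1}$, so the worst-case
exponent is exponential in $\mu$. For the Kullback-Leibler divergence with
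coordinates in $[\delta,1]$, the exponent is polylogarithmic in $1/\delta$ when
the query is the first argument, and $\delta^{-1/c+o(1)}$ when it is the second.
\end{abstract}

\section{Introduction}

The Bregman divergence $D(x,y)$ of a convex function $\phi$ is the error at $x$
of the tangent approximation to $\phi$ at $y$. The family contains the squared
Euclidean distance and the Kullback-Leibler and Itakura-Saito divergences. These
examples are \emph{decomposable}, meaning that they are sums of one-dimensional
divergences, and even \emph{uniform}, meaning that all the terms are the same.
In $c$-approximate nearest neighbor search ($c$-ANN) we store $n$ points so that,
given a query $q$, we can find a point $p$ for which $D(q,p)$ is within a factor
$c$ of the minimum.

The standard measure of difficulty is the asymmetry $\mu=\sup D(x,y)/D(y,x)$.
Abdullah and Venkatasubramanian~\cite{AV} proved that some dependence on $\mu$ is
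unavoidable: in high dimension, non-adaptive $r$-probe data structures need space
$n^{1+\Omega(\mu/cr)}$. Their work grew out of an attempt to find algorithms for
high dimensions, where the known ones~\cite{AMV,AAFM} have exponential cost. It
leaves the basic question unanswered.

\begin{quote}
\emph{Does bounded asymmetry remove the curse of dimensionality? If it does, what
does asymmetry really cost?}
\end{quote}

We answer both parts for decomposable divergences. Put $\lambda=c/(c-1)$, and
define the \emph{dilation} of a one-dimensional divergence as
\[
\Lambda=\sup_{z,h}\frac{D(z+\lambda h,\,z)}{D(z+h,\,z)} .
\]
(Section~\ref{sec:defs} gives the convention at the ends of the domain.) It always
satisfies
\begin{equation}\label{eq:range}
1+\frac{\mu+1}{c-1}\;\le\;\Lambda\;\le\;\Bigl(\frac{c}{c-1}\Bigr)^{\mu+1},
\end{equation}
with equality on the right for $\phi(x)=x^{\mu+1}$. The bound of~\cite{AV}
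corresponds to the left side of \eqref{eq:range}. We show that the space exponent
is governed by $\Lambda$ itself.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property. Let $D$ be a
uniform Bregman divergence with asymmetry $\mu$, let $c>1$ be such that
$\Lambda\ge2$, and let $0<\gamma\le 1/10$. Suppose that
$n/(rw)\ge(\mu\lambda/\gamma)^{C/\gamma^2}$. Then in some dimension
$d=O(\Lambda(\mu\lambda/\gamma)^3\log n)$, every randomized adaptive data
structure for $c$-ANN with $S$ cells of $w$ bits and $r$ probes has
\[
S^r\ \ge\ \bigl(n/(rw)\bigr)^{(1-\gamma)\Lambda}.
\]
Every search tree of depth $r$ with $w$-bit nodes has at least
$(n/(rw))^{(1-\gamma)\Lambda}$ leaves. Both bounds hold even when the search
radius is fixed in advance.
\end{theorem}

Throughout, $\kappa$ stands for a quantity of the form $(2\mu\lambda)^{O(1)}$. It
does not depend on $n$ or $d$.

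\begin{theorem}\label{thm:upper}
Let $D$ be a decomposable Bregman divergence with asymmetry $\mu$ in any
dimension $d$, and let $c>1$.
\begin{enumerate}
\item $c$-ANN can be solved with space $d^2n^{\kappa\Lambda}$ and query time
$\kappa d\log^{O(1)}(nd)$.
\item For a fixed radius, there is a search tree with
$d^{\kappa}n^{\kappa\Lambda}$ leaves and depth $\kappa\log(nd)$, each node of
which holds at most one data point.
\item For a fixed radius, if the generator in each coordinate has a continuous
monotone second derivative, then $O(1)$ probes into $n^{\kappa\Lambda}$ cells
suffice, where a cell can hold a point.
\end{enumerate}
\end{theorem}

Parts 2 and 3 match Theorem~\ref{thm:lower} up to the factor $\kappa$ in the
exponent. In particular, for fixed $c$ the worst-case exponent at asymmetry $\mu$
is
\[
\Bigl(\frac{c}{c-1}\Bigr)^{\mu+O(\log \mu)}\qquad(\mu\to\infty).
\]
If we ask only for sublinear query time, the exponential dependence disappears.

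\begin{theorem}\label{thm:sublinear}
In the setting of Theorem~\ref{thm:upper}, for every $0<\gamma\le1$, $c$-ANN can
be solved with space $d^2n^{1+\gamma}$ and expected query time
$d\,n^{1-\gamma/\kappa}$, both up to factors $\kappa\log^{O(1)}(nd)$.
\end{theorem}

\paragraph{The two directions of the KL divergence.}
On $[\delta,1]^d$ the Kullback-Leibler divergence has $\mu=\ln(1/\delta)\pm1$,
whichever argument holds the query. The dilation tells the two search problems
apart. Fix $c$. Minimizing $\KL(q\|p)$ over data points $p$ has space exponent
$\log^{\Theta(1)}(1/\delta)$, while minimizing $\KL(p\|q)$ has exponent
$\delta^{-1/c}\log^{O(1)}(1/\delta)$.

\paragraph{ANN and Partial Match.}
The best known $r$-probe space bound for Partial Match is
$2^{\Omega(d/r)}$~\cite{Pat}. The bound of~\cite{AV} reaches this level when
$\mu=\Omega(d/\log n)$. Take $\phi(x)=x^{\mu+1}$, a fixed $c$ and $rw\le\sqrt n$
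in Theorem~\ref{thm:lower}. Then $r\log S=\Omega(d/\mu^3)$ and $\mu=O(\log d)$.
So logarithmic asymmetry already forces space $2^{\Omega(d/(r\log^3 d))}$, even
with adaptive probes.

\subsection{Overview of our approach.}

Both directions rest on one observation. Two values $x$ and $z$ may be almost
indistinguishable under $D$, and yet have divergences to a third value $y$ that
differ by a factor $c$. The dilation measures how close $x$ and $z$ can be when
this happens. The proofs have four components.

\begin{itemize}
\item \textbf{A three-point instance}: Queries use the values $x,z$ and data
points use $y,z$. A query can then mark about $\Lambda$ times as many coordinates
as a data point does (Section~\ref{sec:hard}). A cube with only two values, as
in~\cite{AV}, is the special case $y=x$.
\item \textbf{Hypercontractivity for erasures}: In this instance the near neighbor
is a copy of the query with all but about a $1/\Lambda$ fraction of the marks
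erased. An isoperimetric inequality for erasures (Section~\ref{sec:iso}) and a
rectangle argument (Section~\ref{sec:lb}) give the lower bound.
\item \textbf{A sketch relative to a center}: Given a point near both $q$ and $p$,
we estimate $D(q,p)$ by sampling coordinates. It is enough for the query to sample
about $\Lambda$ times more densely than the data (Section~\ref{sec:sketch}).
\item \textbf{Recentering}: For approximation factor $\mu+2$ the dilation is at
most $e$. This cheap sketch improves a center repeatedly, and one expensive sketch
finishes the search (Section~\ref{sec:ds}).
\end{itemize}

\section{Related Work}

Boissonnat, Nielsen and Nock~\cite{BNN} developed the exact geometry of Bregman
divergences, and Cayton~\cite{Cay} and Pham and Wagner~\cite{PW} gave practical
search trees. Abdullah, Moeller and Venkatasubramanian~\cite{AMV} and Abdelkader,
Arya, da Fonseca and Mount~\cite{AAFM} obtained $(1+\eps)$-approximations in fixed
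dimension. In high dimension one can compare a standard divergence with a squared
Euclidean distance, but the approximation factor then grows with $\mu$. We know of
no earlier high-dimensional result that assumes only bounded asymmetry and reaches
every $c>1$. Guha, Indyk and McGregor~\cite{GIM} showed that most Bregman
divergences have no small sketches, which is why our sketch needs a center.

For Euclidean space, Kushilevitz, Ostrovsky and Rabani~\cite{KOR} and Har-Peled,
Indyk and Motwani~\cite{HIM} answer $(1+\eps)$-approximate queries by table lookup
in space roughly $n^{O(1/\eps^2)}$. Andoni, Indyk and P\u{a}tra\c{s}cu~\cite{AIP}
proved this optimal for a constant number of probes. They used lopsided set
disjointness, and our instance generalizes theirs. Andoni, Laarhoven, Razenshteyn
and Waingarten~\cite{ALRW}, building on Panigrahy, Talwar and Wieder~\cite{PTW},
found the exact one-probe exponent. It is $\lambda^2$ for $\ell_2^2$, which is also
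the value of $\Lambda$. Our rectangle argument is in the tradition of Miltersen,
Nisan, Safra and Wigderson~\cite{MNSW}, and its application to trees follows
Andoni, Croitoru and P\u{a}tra\c{s}cu~\cite{ACP}. Hypercontractivity for general
channels goes back to Ahlswede and G\'acs~\cite{AG}. Ahle and Knudsen~\cite{AK}
used biased hypercontractivity for set search.

Our algorithms use three existing ideas. Repeated recentering appears in the work
of Bartal and Gottlieb~\cite{BG} on $\ell_p$ for $p>2$; see also~\cite{KP}.
Sampling coordinates against shared random thresholds is
standard~\cite{DLT,DFMSZ}, and Bao et al.~\cite{BBMWWZ} use a related
center-based sketch for $\ell_p$. Turning the rectangles of a protocol into hash
buckets is a form of locality-sensitive filtering~\cite{Chr}; see also~\cite{AJW}.
Finally, dilation functions are classical in the theory of Orlicz
spaces~\cite{Mal}.

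\section{Bregman Divergences And Their Dilation}\label{sec:defs}

Let $\phi$ be strictly convex and continuously differentiable on a compact interval
$I$. For $x,y\in I$ put
\[
D(x,y)=\phi(x)-\phi(y)-\phi'(y)(x-y),\qquad
J(x,y)=D(x,y)+D(y,x)=(x-y)(\phi'(x)-\phi'(y)).
\]
The product formula shows that $J$ is superadditive: $J(x,z)\ge J(x,y)+J(y,z)$ when
$y$ lies between $x$ and $z$. We assume that $\mu=\sup_{x\ne y}D(x,y)/D(y,x)$ is
finite, so $J\le(\mu+1)D\le2\mu D$.

A decomposable divergence is a sum $D(q,p)=\sum_{i\le d}D_i(q_i,p_i)$ on a product
of intervals. We define $J$ by the same sum, and $\mu$ and $\Lambda$ as maxima over
the coordinates. The query is always the first argument. This loses nothing,
because the Legendre transform $\phi^*$ on $\phi'(I)$ satisfies
\begin{equation}\label{eq:dual}
D_{\phi^*}(\phi'(y),\phi'(x))=D_\phi(x,y).
\end{equation}
The two generators have the same asymmetry, but their dilations may differ.

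\paragraph{Quantifying dilation.}
Extend $\phi$ to $\reals$ by its tangent lines at the ends of $I$. The extension is
$\bar\phi(t)=\max_{y\in I}\,[\phi(y)+\phi'(y)(t-y)]$. For $z\in I$ let
$M_z(h)=\bar\phi(z+h)-\phi(z)-\phi'(z)h$. This equals $D(z+h,z)$ when $z+h\in I$.

\begin{defn}
For $\lambda\ge1$, the dilation $\Lambda(\lambda)$ is the supremum of
$M_z(\lambda h)/M_z(h)$ over $h\neq0$ and $z,z+h\in I$. We write $\Lambda$ for
$\Lambda(c/(c-1))$.
\end{defn}

Table~\ref{tab} gives examples, which are verified in Section~\ref{sec:examples}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
Divergence & $\phi$ and $I$ & $\mu$ & $\Lambda$\\ \hline
$\ell_2^2$ & $x^2$ on $[0,1]$ & $1$ & $\lambda^2$\\
Power, $k\ge2$ & $x^k$ on $[0,1]$ & $k-1$ & $\lambda^k$\\
$\KL(q\|p)$ & $x\ln x$ on $[\delta,1]$ & $\ln(1/\delta)\pm1$ &
  at most $2(\mu+1)\lambda^2$\\
$\KL(p\|q)$ & $e^x$ on $[\ln\delta,0]$ & $\ln(1/\delta)\pm1$ &
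  between $\delta^{-1/c}$ and $(\mu+1)\lambda^2\delta^{-1/c}$
\end{tabular}
\caption{Asymmetry and dilation. The last row uses logarithmic coordinates.}
\label{tab}
\end{table}

For $x,y,z\in I$ write
\[
A=D(x,z),\qquad F=D(z,y),\qquad G=(x-z)(\phi'(y)-\phi'(z)).
\]
Expanding the definitions gives $D(x,y)=A+F-G$, and the formula for $\bar\phi$ gives
$M_z(\lambda(x-z))=\max_y(\lambda G-F)$. Hence
\begin{equation}\label{eq:triple}
\Lambda(\lambda)=\sup_{x\ne z,\ y}\ \frac{\lambda G-F}{A}.
\end{equation}

\begin{lemma}\label{lem:growth}
For $s,\lambda\ge1$ we have $\Lambda(s\lambda)\le s^{\mu+1}\Lambda(\lambda)$.
Moreover \eqref{eq:range} holds.
\end{lemma}
\begin{proof}
If $z+h\in I$ then $hM_z'(h)=J(z+h,z)\le(\mu+1)M_z(h)$. Beyond an end of $I$ the
function $M_z$ is affine, and $(\mu+1)M_z(h)-hM_z'(h)$ is nondecreasing as $h$
moves outwards. So the inequality holds for all $h$, and $M_z(sh)/s^{\mu+1}$ is
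nonincreasing in $s$. This proves the first claim and, as $\Lambda(1)=1$, the upper
bound in \eqref{eq:range}. The lower bound follows from convexity:
$M_z(\lambda h)\ge M_z(h)+(\lambda-1)J(z+h,z)$.
\end{proof}

The next inequalities replace the triangle inequality.

\begin{lemma}\label{lem:triangle}
For a decomposable divergence, all points $x,y,z$ and every $c>1$,
\begin{align}
D(z,y)&\le c\,D(x,y)+\bigl((c-1)\Lambda-c\bigr)D(x,z),\label{eq:first}\\
D(y,z)&\le c\,D(y,x)+(c-1)\lambda^{\mu+1}D(z,x),\label{eq:second}\\
J(y,z)&\le 6\mu\,\bigl(D(x,y)+D(x,z)\bigr).\label{eq:quasi}
\end{align}
\end{lemma}
\begin{proof}
It suffices to treat one coordinate. Multiply $\lambda G-F\le\Lambda A$ by $c-1$
and substitute $G=A+F-D(x,y)$ to get \eqref{eq:first}. Applying \eqref{eq:first}
to $\phi^*$ and using \eqref{eq:dual} and \eqref{eq:range} gives \eqref{eq:second}.
For \eqref{eq:quasi}, take $c=\mu+2$, so that $\Lambda\le e$. Add \eqref{eq:first}
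to its version with $y$ and $z$ exchanged. The resulting constant is
$(c-1)\Lambda\le e(\mu+1)\le6\mu$.
\end{proof}

\paragraph{Problems and models.}
We write $p^*$ for a nearest neighbor of $q$ in the data set $P$, and
$D^*=D(q,p^*)$. A $c$-ANN structure returns, with probability at least $2/3$ for
each query, the index of a point $p$ with $D(q,p)\le cD^*$. In the
\emph{fixed radius} problem a number $\Delta_0>0$ is known in advance,
$D^*\le\Delta_0$ is promised, and any $p$ with $D(q,p)\le c\Delta_0$ may be
returned.

The cell probe model is the usual one, with adaptive probes and public coins. A
\emph{search tree} is a rooted tree with $w$-bit labels that depends on $P$ and the
public coins. A query reads the labels along one root-to-leaf path. It chooses each
child, and finally its answer, as an arbitrary function of $q$, the coins and the
labels read so far. The depth is the largest number of labels read.

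Running times refer to a real RAM that evaluates $\phi_i$ and $\phi_i'$ at unit
cost. During preprocessing we also solve one-variable monotone equations of the
form $J_i(x,z)=t$.

\section{Isoperimetry under erasures}\label{sec:iso}

Let $u$ be uniform in $[b]^m$. Obtain $v\in([b]\cup\{*\})^m$ by keeping each symbol
of $u$ independently with probability $\rho$, and otherwise replacing it by $*$.
Define $Tf(v)=\E[f(u)\mid v]$. Norms are taken with respect to the laws of $u$
and $v$.

\begin{theorem}\label{thm:hyper}
Let $s>0$ and suppose $\eta:=\rho(1+s)b^s\le1$. Then
$\|Tf\|_{1+s}\le\|f\|_{1+\eta s}$ for all $f\ge0$.
\end{theorem}
\begin{proof}
First let $m=1$ and normalize $\E f=1$, so that $0\le f\le b$. Put $s'=\eta s\le s$
and $\psi_s(t)=t^{1+s}-1-(1+s)(t-1)$. For $0<t\le b$,
\[
\rho\,\psi_s''(t)=\rho s(1+s)\,t^{s-s'}t^{s'-1}\le s'\,t^{s'-1}\le\psi_{s'}''(t).
\]
Both $\psi_s$ and $\psi_{s'}$ vanish at $1$ together with their derivatives, so
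$\rho\psi_s\le\psi_{s'}$ on $[0,b]$. Since $\|f\|_{1+s'}\ge1$,
\[
\|Tf\|_{1+s}^{1+s}=1+\rho\,\E\psi_s(f)\le1+\E\psi_{s'}(f)
=\|f\|_{1+s'}^{1+s'}\le\|f\|_{1+s'}^{1+s}.
\]
For larger $m$ use induction. Apply the one-symbol inequality to the last
coordinate, exchange the two norms by Minkowski's integral inequality (which is
allowed because $1+s'\le1+s$), and apply the induction hypothesis.
\end{proof}

Let $X\subseteq[b]^m$ have measure $|X|>0$, and put
$L_X(v)=\Pr[u\in X\mid v]/|X|$. Then $\E L_X=1$, and Theorem~\ref{thm:hyper} gives
$\E L_X^{1+s}\le|X|^{-\eta s(1+s)}$. Therefore, for every $N>0$,
\begin{equation}\label{eq:tail}
\E\bigl[L_X\,\mathbf 1[L_X>N]\bigr]\le\bigl(|X|^{-\eta(1+s)}/N\bigr)^s .
\end{equation}

\section{Hard Input Distributions From Three Points}\label{sec:hard}

Assume the hypotheses of Theorem~\ref{thm:lower} and put $\beta=\gamma/10$. We
choose $x,y,z\in I$ with $A>0$ and
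\begin{equation}\label{eq:choice}
\lambda G-F\ge(1-\beta)\Lambda A,\qquad F+G\le11\mu\Lambda A .
\end{equation}
The first inequality can be achieved by \eqref{eq:triple}, and it implies the
second. Indeed, Lemma~\ref{lem:growth} gives
$(1+\frac1{\mu+1})\lambda G-F\le e\Lambda A$. As $\lambda G>F\ge0$, we get
$\lambda G\le e(\mu+1)\Lambda A$ and $F+G\le2\lambda G\le 4e\mu\Lambda A$. Now set
\[
\rho=\frac1{(1-2\beta)\Lambda},\qquad \theta=\frac{\beta}{22\mu\lambda},\qquad
b=\Bigl\lceil\frac2\theta\Bigr\rceil,\qquad
m=\Bigl\lceil\frac{12\ln n}{\rho\theta^2}\Bigr\rceil,\qquad d=mb .
\]
Then $\rho<1$, and $d$ is as stated in the theorem.

\subsection{Generating the data and the query.}

Index the coordinates by $[m]\times[b]$. A string $u\in[b]^m$ defines a query
$q(u)$ with value $x$ at the coordinates $(j,u_j)$ and $z$ elsewhere. A string
$v\in([b]\cup\{*\})^m$ defines a point $p(v)$ with value $y$ at the coordinates
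$(j,v_j)$ for which $v_j\ne*$, and $z$ elsewhere. Let $|v|$ count the unerased
symbols of $v$, and let $o(u,v)$ count the positions where $u$ and $v$ agree. Since
$D(x,y)=A+F-G$,
\begin{equation}\label{eq:dist}
D(q(u),p(v))=mA+|v|\,F-o(u,v)\,G .
\end{equation}

Draw $v^1,\dots,v^n$ independently from the law of $v$ in Section~\ref{sec:iso},
and let $P=(p(v^1),\dots,p(v^n))$. Choose $i\in[n]$ uniformly, and obtain $u$ by
filling in the erased symbols of $v^i$ uniformly at random. The query is $q(u)$. We
call this the \emph{planted} distribution.

\begin{lemma}\label{lem:gap}
There is a number $\Delta_0>0$ such that, with probability at least $0.99$,
$D(q(u),p(v^i))\le\Delta_0$ and $D(q(u),p(v^l))>c\Delta_0$ for all $l\ne i$.
\end{lemma}
\begin{proof}
Put $k=\rho m\ge12\theta^{-2}\ln n$. Each $|v^l|$ is binomial with mean $k$. For
$l\neq i$, $o(u,v^l)$ is binomial with mean $k/b\le\theta k/2$. By Chernoff's
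bound, with probability at least $1-3n^{-3}\ge0.99$ all the $|v^l|$ lie within
$\theta k$ of $k$, and $o(u,v^l)\le\theta k$ for all $l\ne i$. Also
$o(u,v^i)=|v^i|$.

Put $H=A/\rho+F$ and $\xi=\theta(F+G)$. By \eqref{eq:dist}, the planted point is at
divergence at most $\Delta_0:=k(H-G+\xi)$, and all others are at divergence at least
$k(H-\xi)$. Note that $H-G>D(x,y)\ge0$. By \eqref{eq:choice},
$\lambda G-H\ge\beta\Lambda A\ge2\lambda\xi$. Hence
\[
(H-\xi)-c(H-G+\xi)=(c-1)(\lambda G-H)-(c+1)\xi\ \ge\ 2c\xi-(c+1)\xi>0.\qedhere
\]
\end{proof}

\section{From the erasure inequality to a lower bound}\label{sec:lb}

We prove Theorem~\ref{thm:lower} by showing that a structure that is too small
cannot even find the parity of $i$.

Fix the coins so that the structure returns $i$ with probability at least
$2/3-0.01$ under the planted distribution. This is possible by
Lemma~\ref{lem:gap}. The \emph{trace} of an execution consists of the addresses
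probed (or children chosen), the contents read, and the parity of the answer. The
inputs with a given trace form a rectangle $X\times Y$, where $X$ is a set of
strings $u$ and $Y$ is a set of tuples $(v^1,\dots,v^n)$. We write $|X|$ and $|Y|$
for their probabilities.

Let $Z$ be $S^r$ for a cell probe structure, and the bound on the number of leaves
for a tree. A fixed data set occurs in at most $2Z$ rectangles, and a fixed query in
at most $2^{rw}$. Call a rectangle \emph{large} if $|X|\ge1/(200Z)$ and
$|Y|\ge2^{-rw}/100$. If the query and the data are drawn independently, each of
these conditions fails with probability at most $0.01$. So
\begin{equation}\label{eq:large}
\sum_{X\times Y\text{ large}}|X|\,|Y|\ \ge\ 0.98 .
\end{equation}

Put $N_0=n/(rw)$ and suppose for contradiction that $Z\le N_0^{(1-\gamma)\Lambda}$.

\begin{lemma}\label{lem:corrupt}
Let $X\times Y$ be large. The planted probability that the input lies in
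$X\times Y$ and the answer has the wrong parity is at least $0.44\,|X|\,|Y|$.
\end{lemma}
\begin{proof}
Let $s=\beta/\ln b$, and let $N=N_0/C'$ for a large absolute constant $C'$. In the
notation of Theorem~\ref{thm:hyper},
\[
\eta(1+s)\le\frac{e^{3\beta}}{(1-2\beta)\Lambda}\le\frac{1+6\beta}{\Lambda}\le1 ,
\]
so $|X|^{-\eta(1+s)}\le200N_0^{(1-10\beta)(1+6\beta)}\le200N_0^{1-4\beta}$. Let
$\tilde L=L_X\mathbf 1[L_X\le N]$. By \eqref{eq:tail},
\[
\E\tilde L\ \ge\ 1-\bigl(200C'N_0^{-4\beta}\bigr)^{\beta/\ln b}\ \ge\ 0.99 .
\]
The last step uses $\ln N_0\ge C\gamma^{-2}\ln(\mu\lambda/\gamma)$ and
$\ln b=O(\ln(\mu\lambda/\gamma))$, with $C$ large compared with $C'$.

Let $W\subseteq[n]$ be the set of indices whose parity differs from the one in the
trace. The probability in the statement equals
\begin{equation}\label{eq:planted}
|X|\cdot\E\Bigl[\mathbf 1_Y(v^1,\dots,v^n)\cdot\frac1n\sum_{l\in W}L_X(v^l)\Bigr].
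\end{equation}
The variables $\tilde L(v^l)$ are independent and lie in $[0,N]$, and $W$ has at
least $(n-1)/2$ elements. By Chernoff's bound,
\[
\Pr\Bigl[\sum_{l\in W}\tilde L(v^l)<0.45\,n\Bigr]\le e^{-\Omega(n/N)}
=e^{-\Omega(C'rw)}\le 10^{-4}\,2^{-rw}\le0.01\,|Y| .
\]
As $L_X\ge\tilde L$, the quantity \eqref{eq:planted} is at least
$0.45\cdot0.99\,|X||Y|$.
\end{proof}

By \eqref{eq:large} and Lemma~\ref{lem:corrupt}, the structure errs with
probability at least $0.44\cdot0.98>1/3+0.01$. This contradiction proves
Theorem~\ref{thm:lower}.

\section{Sketching A Query}\label{sec:sketch}

We turn to algorithms. From now on $D$ is any decomposable divergence. The main
step is a protocol whose length does not depend on the dimension.

\begin{lemma}\label{lem:sketch}
Fix $c>1$, $0<\eps<1/2$, a point $z$ and $R>0$. Alice holds $q$ and Bob holds $p$,
where $J(q,z)\le R$ and $J(p,z)\le R$. There is a public-coin protocol after which
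Bob outputs a number $\widehat D$ with
\[
\Pr\bigl[\,D(q,p)-\eps R\ \le\ \widehat D\ \le\ c\,(D(q,p)+\eps R)\,\bigr]\ge0.9 .
\]
For some $B=(\mu/\eps)^{O(1)}\log(2\Lambda)$, it can be run either
\emph{(i)} as one message of $\Lambda B$ bits from Alice, or
\emph{(ii)} as three messages with $B$ bits in total.
Alice's running time is $dB^{O(1)}$.
\end{lemma}

\begin{proof}
Set
\[
K=\lceil 6\cdot10^4\mu^2/\eps^2\rceil,\qquad \nu=\eps/400,\qquad
\sigma=\nu/(48\mu\Lambda),\qquad \sigma'=(\nu/8)^{\mu+1}.
\]
Make $K$ copies of every coordinate, and let $j$ range over the $dK$ copies. Put
\[
a_j=J_j(q_j,z_j),\qquad b_j=J_j(p_j,z_j),\qquad \omega_j=\max(a_j,b_j),\qquad
s_j=D_j(q_j,p_j)/\omega_j,
\]
with $s_j=0$ if $\omega_j=0$. By \eqref{eq:quasi}, $0\le s_j\le12\mu$ and
$D(q,p)\le12\mu R$.

\emph{An ideal estimator.} The coins include independent thresholds $t_j$, uniform
in $(0,R]$. Call $j$ \emph{sampled} if $t_j\le\omega_j$. The variable
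\[
D_0=\frac RK\sum_{j\text{ sampled}}s_j
\]
has mean $D(q,p)$ and variance at most $12\mu R\,D(q,p)/K\le144\mu^2R^2/K$. Bob
will approximate it term by term.

\emph{The message.} Define the lists $L_A=\{j:a_j\ge\sigma t_j\}$ and
$L_B=\{j:b_j\ge\sigma't_j\}$. The coins also give each $j$ an independent random
\emph{name} of $O(\log(K/(\sigma\sigma')))$ bits. By the inequalities of Chebyshev
and Markov, and a union bound for the names, the following all hold with
probability at least $0.9$:
\begin{itemize}
\item $|D_0-D(q,p)|\le\eps R/2$, and at most $200K$ copies are sampled;
\item $|L_A|\le100K/\sigma$ and $|L_B|\le100K/\sigma'$;
\item $a_j\le100Kt_j$ for all $j$;
\item the names in $L_A\cup L_B$ are distinct.
\end{itemize}
Assume these events from now on. (If they fail, overlong messages are truncated and
the output is arbitrary.) For each $j\in L_A$, Alice sends a \emph{record}. It
contains the name of $j$, the sign of $q_j-z_j$, the level
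$\ell_j=\lfloor a_j/(\sigma t_j)\rfloor$, a flag that is set if $t_j\le a_j$, and
$D_j(q_j,z_j)/a_j$ rounded to the nearest multiple of $\nu$. There are
$O(\Lambda\mu^3/\eps^3)$ records, each of $O(\mu\log(1/\eps)+\log(2\Lambda))$ bits.

\emph{Decoding.} We claim that for each sampled $j$ Bob can find $\tilde s_j$ with
\begin{equation}\label{eq:score}
s_j-\nu\le\tilde s_j\le c(s_j+\nu).
\end{equation}

First let $j\in L_B$. Bob uses its name to find its record or to learn that there is
none, in which case he puts $\ell_j=0$. He then knows whether $j$ is sampled.
Suppose it is. He also knows a closed interval $W_j$ containing $q_j$. If there is a
record, $W_j$ consists of the values $x$ on the indicated side of $z_j$ with
$\ell_j\sigma t_j\le J_j(x,z_j)\le(\ell_j+1)\sigma t_j$. Otherwise it consists of all
$x$ with $J_j(x,z_j)\le\sigma t_j$. By superadditivity in the first case and
\eqref{eq:quasi} in the second, $J_j(x,q_j)\le12\mu\sigma t_j\le12\mu\sigma\omega_j$
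for all $x\in W_j$. Bob sets
\[
\tilde\omega_j=\max(\ell_j\sigma t_j,b_j),\qquad
\tilde s_j=\max_{x\in W_j}D_j(x,p_j)/\tilde\omega_j .
\]
The maximum is attained at an end of $W_j$. We have
$(1-\sigma)\omega_j\le\tilde\omega_j\le\omega_j$, so \eqref{eq:first} gives
\[
s_j\le\tilde s_j\le\frac{c\,(s_j+12\mu\sigma\Lambda)}{1-\sigma}
\le c\,(s_j+48\mu\sigma\Lambda)=c(s_j+\nu).
\]

The sampled copies outside $L_B$ are exactly those with a flagged record whose name
does not occur in $L_B$. For such a copy $b_j<\sigma'a_j$ and $\omega_j=a_j$. Bob
does not learn which coordinate it belongs to, but he does not need to. Apply
\eqref{eq:second} with $1+\nu/4$ in place of $c$, once in each direction between
$p_j$ and $z_j$. Since $(1+4/\nu)^{\mu+1}\sigma'\le1$, this gives
$|D_j(q_j,p_j)-D_j(q_j,z_j)|\le\nu a_j/2$. So the last entry of the record satisfies
\eqref{eq:score}.

Bob outputs $\widehat D=(R/K)\sum_{j\text{ sampled}}\tilde s_j$. As
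$200\nu=\eps/2$, we get $D_0-\eps R/2\le\widehat D\le c(D_0+\eps R/2)$. This proves
version (i).

Bob uses only the records of sampled copies. For version (ii), Alice sends her
flagged records, Bob sends the names of the copies with $t_j\le b_j$, and Alice
returns the records with those names. Each message has at most $200K$ items.
\end{proof}

\section{From sketches to data structures}\label{sec:ds}

We assume $n\ge2$.

\subsection{Improving a center.}

\begin{lemma}\label{lem:refine}
Let $c>1$ and $0<\zeta<1$. For some $B=(2\mu\lambda/\zeta)^{O(1)}$ there is a data
structure that, given $q$ and $z\in P$, returns with probability at least
$1-1/(20n)$ a point $p\in P$ with
\[
D(q,p)\le c\,\bigl(D^*+\zeta D(q,z)\bigr).
\]
Up to factors $(B\log n)^{O(1)}$, it has either \emph{(i)} space
$dn^{O(\Lambda B)}$ and query time $d$, or \emph{(ii)} space $dn^4$ and expected
query time $dn^{1-1/B}$. Different centers $z$ use independent coins.
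\end{lemma}
\begin{proof}
Let $\Delta=D(q,z)$, and return $z$ if $\Delta=0$. Otherwise let $R$ be the power of
two in $[12\mu\Delta,24\mu\Delta)$, and put $P_{z,R}=\{p\in P:J(p,z)\le R\}$. Then
$J(q,z)\le R$, and $p^*\in P_{z,R}$ by \eqref{eq:quasi}. With $\eps=\zeta/(72\mu)$,
it suffices to find $p$ with
\begin{equation}\label{eq:goal}
D(q,p)\le c(D^*+3\eps R).
\end{equation}
If all $p\in P_{z,R}$ have $J(p,z)\le\eps\lambda^{-\mu-1}R$, then $z$ itself
satisfies \eqref{eq:goal}, by \eqref{eq:second}. Only
$O(n^2\mu\log(\lambda/\eps))$ pairs $(z,R)$ remain. We store them in sorted order
and build a separate structure for each.

(i) Run version (i) of Lemma~\ref{lem:sketch} independently $O(\log n)$ times. With
probability $1-1/(20n)$, the median estimate obeys the bounds of that lemma for all
$p\in P_{z,R}$. In that case the point with the least median satisfies
\eqref{eq:goal}. This point depends on $q$ only through Alice's messages. We
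precompute it for all $n^{O(\Lambda B)}$ sequences of messages and store the answers
in a trie.

(ii) We treat each multiple $\tau$ of $\eps R$ in $(0,R]$ separately. Let Bob end
version (ii) of the protocol by announcing whether he \emph{accepts}, which he does
if $\widehat D\le\tau$. Pad transcripts to exactly $B\ge4$ bits and put
$\ell=\lfloor(\log_2n)/(2B)\rfloor$.

A \emph{filter} consists of the coins for $\ell$ independent runs, and has a bucket
for each of the at most $\sqrt n$ sequences of accepting transcripts. A point of
$P_{z,R}$ is stored in every bucket that is consistent with it as Bob's input. The
query opens every bucket that is consistent with $q$ as Alice's input. By the
rectangle property, it meets $p$ exactly once if all $\ell$ runs on $(q,p)$ accept,
and otherwise not at all.

Build $O(0.9^{-\ell}\log n)$ independent filters, noting that
$0.9^{-\ell}\le n^{1/4}$. Scan the opened buckets until a point with
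$D(q,p)\le\tau+\eps R$ appears or the buckets are exhausted. Any other point is met
with probability at most $0.1^\ell$ per filter. So the expected number of points
examined is $O(n9^{-\ell}\log n)=O(n^{1-1/B}\log n)$, and the number of buckets is
$O(n^{3/4}\log n)$. These bounds give the stated time and space.

Return the best of $z$ and the points found for the various $\tau$. To check
correctness, let $\tau$ be the least multiple of $\eps R$ that is at least
$c(D^*+\eps R)$. If $\tau>R$, then $c(D^*+\eps R)\ge R/2\ge\Delta$ and $z$ satisfies
\eqref{eq:goal}. Otherwise each filter for $\tau$ exposes $p^*$ with probability at
least $0.9^\ell$. So with probability $1-1/(20n)$ we find a point at divergence at
most $\tau+\eps R$, and it satisfies \eqref{eq:goal}.
\end{proof}

\subsection{Finding a first center.}

\begin{lemma}\label{lem:initial}
With space $O(n^2d^2)$ and query time $O(d\log^2(nd))$, one can deterministically
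find $z\in P$ with $D(q,z)\le d\,(12\mu)^{\lceil\log_2n\rceil+2}D^*$.
\end{lemma}
\begin{proof}
Sort the data values in each coordinate $i$. For two such values $a,a'$, let
$U_i(a,a')$ be the largest value of $J_i$ on a pair of consecutive data values
between them, and let $U_i(a,a)=0$. Superadditivity, and repeated halving with
\eqref{eq:quasi}, give $U_i\le J_i\le(12\mu)^{\lceil\log_2n\rceil}U_i$. Let
$U=\max_iU_i$.

Given $q$, let $g_i$ be the data value that minimizes $D_i(q_i,\cdot)$. It is the
predecessor or the successor of $q_i$. Then $D(q,g)\le D^*$, and so
$J(g,p^*)\le12\mu D^*$.

For each of the at most $nd$ possible values $\tau$ of $U$, the relation
$U_i\le\tau$ divides the data values in coordinate $i$ into classes. Store the class
labels, together with the sorted list of the label vectors of the data points. We can
then test in time $O(d\log n)$ whether some $p\in P$ has $U(g,p)\le\tau$. Binary
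search on $\tau$ finds $z\in P$ minimizing $U(g,z)$, and
\[
J(g,z)\le d\,(12\mu)^{\lceil\log_2n\rceil}\,U(g,p^*)
\le d\,(12\mu)^{\lceil\log_2n\rceil+1}D^* .
\]
Finally, \eqref{eq:quasi} gives $D(q,z)\le6\mu(\mu D^*+J(g,z))$.
\end{proof}

\subsection{Nearest neighbor queries.}

We use two approximation factors. The \emph{coarse} factor is $c_0=\mu+2$, whose
dilation is at most $e$. The \emph{fine} factor $c_1$ is defined by
$c_1/(c_1-1)=\lambda(1+\frac1{\mu+1})$. Its dilation is at most $e\Lambda$ by
Lemma~\ref{lem:growth}. Also $1/c_1=1/c+1/(\lambda c_0)$, so
\begin{equation}\label{eq:slack}
c_1\bigl(1+1/(\lambda c_0)\bigr)\le c .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(1) and Theorem~\ref{thm:sublinear}]
Start from the center $z$ of Lemma~\ref{lem:initial}, and stop if $D(q,z)=0$. Apply
Lemma~\ref{lem:refine} with factor $c_0$ and $\zeta=1/(4c_0)$. If the point $p$
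returned has $D(q,p)\le D(q,z)/2$, make it the center and repeat. The loop always
ends within $O(\log d+\log n\log(2\mu))$ rounds. If its last call succeeded, then
$D(q,z)/2<c_0D^*+D(q,z)/4$, that is, $D(q,z)<4c_0D^*$.

Now apply Lemma~\ref{lem:refine} once with factor $c_1$ and
$\zeta=1/(4\lambda c_0^2)$. By \eqref{eq:slack} the result is a $c$-approximate
nearest neighbor. No center is visited twice in the loop, so there are at most $n+1$
calls and each has fresh coins. All of them succeed with probability at least $0.9$.

Version (i) of Lemma~\ref{lem:refine} now gives Theorem~\ref{thm:upper}(1). Version
(ii) gives space $d^2n^4$ and expected query time $dn^{1-1/\kappa}$, up to factors
$\kappa\log^{O(1)}(nd)$. To obtain Theorem~\ref{thm:sublinear}, divide $P$ into
groups of $\lceil n^{\gamma/3}\rceil$ points, build this structure on each group, and
return the best of the answers. Only the group containing $p^*$ has to succeed.
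\end{proof}

\subsection{Search trees and constant probe count.}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(2)]
We give a protocol between Alice, who holds $q$, and Bob, who holds $P$. Alice's
messages choose children in the tree and Bob's messages are the labels. If Alice
sends at most $a$ bits, the tree has at most $2^a$ leaves.

\emph{First center.} Cut the domain of each coordinate into consecutive pieces whose
endpoints have $J_i=2\mu\Delta_0$, allowing the last piece to be shorter. Retain every
$(100d)$-th cut, starting from a random offset. At most two cuts lie between $q_i$ and
$p_i^*$, so $q$ and $p^*$ are in the same cell of the resulting grid with probability
at least $0.98$. By \eqref{eq:quasi}, points in one cell are within divergence
$\Delta:=2\mu d\,(12\mu)^{\lceil\log_2(100d)\rceil}\Delta_0$. Alice sends an
$O(\log n)$-bit hash of her cell, and Bob returns a data point $z$ whose cell has the
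same hash. With probability at least $0.97$ we have $D(q,z)\le\Delta$. Assume so.

\emph{Recentering.} Bob gives every point weight $1$. While $\Delta>16c_0\Delta_0$,
the players perform the following step.
\begin{enumerate}
\item Bob draws a point $z'$ with probability proportional to its weight.
\item Alice sends the message of Lemma~\ref{lem:sketch}(i) for center $z$, factor
$c_0$, $R=12\mu\Delta$ and $\eps R=\Delta/(16c_0)$. Bob halves the weight of each $p$
that has $J(p,z)>R$ or whose estimate exceeds $\Delta/4$.
\item Bob sends $z'$ and Alice says whether $D(q,z')\le\Delta/2$. If so, $z'$ becomes
the center and $\Delta$ is halved.
\end{enumerate}
The weight of $p^*$ is halved with probability at most $0.1$. The weight of a point
with $D(q,p)>\Delta/2$ is halved with probability at least $0.9$. Let $f$ be the
fraction of the weight that lies on points with $D(q,p)\le\Delta/2$ at the start of
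the step. The expected relative loss of total weight is at least $0.45(1-f)$. Using
$-\log_2t\ge(1-t)\log_2e$, the potential
\[
\log_2\frac{\text{weight of }p^*}{\text{total weight}}
+(\text{number of halvings of }\Delta)
\]
increases in expectation by at least $0.6(1-f)-0.1+f\ge1/2$ per step. It starts at
$-\log_2n$ and never exceeds $O(\log(2\mu)\log(2d))$. So with probability at least
$0.99$ the loop ends within $O(\log n+\log(2\mu)\log(2d))$ steps, and otherwise we
abort. Each step costs Alice $\kappa$ bits.

\emph{Last message.} Now $D(q,z)\le16c_0\Delta_0$. Alice sends $O(\log n)$ independent
messages of Lemma~\ref{lem:sketch}(i) with factor $c_1$, $R=192\mu c_0\Delta_0$ and
$2\eps R=\Delta_0/(\lambda c_0)$. Bob returns the point of $P_{z,R}$ with the least
median estimate. With probability at least $0.99$ its divergence is at most
$c_1(\Delta_0+2\eps R)\le c\Delta_0$. In all, Alice sends
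$\kappa(\log d+\Lambda\log n)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(3)]
In each coordinate let $\Psi$ be an antiderivative of $\sqrt{\phi''}$. For $x<y$,
Cauchy--Schwarz gives $(\Psi(y)-\Psi(x))^2\le J(x,y)$. If $\phi''$ is nondecreasing,
then also
\[
(\Psi(y)-\Psi(x))^2=2\iint_{x<t<t'<y}\sqrt{\phi''(t)\phi''(t')}\,dt\,dt'
\ge2\int_x^y(y-t)\phi''(t)\,dt=2D(y,x)\ge\frac{J(x,y)}{\mu}.
\]
The nonincreasing case is symmetric. Thus
$\|\Psi(q)-\Psi(p^*)\|_2^2\le2\mu\Delta_0$. The Euclidean fixed radius problem with
approximation $2$ can be solved, with success probability $0.9$, using $n^{O(1)}$ cells
and $O(1)$ probes~\cite{HIM}. This yields $z\in P$ with $D(q,z)\le8\mu^2\Delta_0$. Now
use the last message of the previous proof with $R=96\mu^3\Delta_0$. It takes one probe
into a table indexed by $z$ and that message.
\end{proof}

\section{The bounds for classical divergences.}\label{sec:examples}

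\subsection{Computing the dilation.}

Let $\Lambda^\circ$ be defined like $\Lambda$, with the restriction
$z+\lambda h\in I$. Then
\begin{equation}\label{eq:interior}
\Lambda^\circ\le\Lambda\le(\mu+1)\Lambda^\circ .
\end{equation}
Indeed, suppose $z+\lambda h$ lies beyond the endpoint $z+H$, and put
$t=\lambda h/H>1$. Then $M_z(\lambda h)\le tHM_z'(H)\le t(\mu+1)M_z(H)$, while
$M_z(h)\ge tM_z(H/\lambda)$ by convexity. Inside $I$ we use Taylor's formula
\begin{equation}\label{eq:taylor}
M_z(h)=h^2\int_0^1(1-t)\,\phi''(z+th)\,dt .
\end{equation}

\emph{Powers.} For $\phi(x)=x^k$ with $k\ge2$ and $s\ge1$, we have
$\phi''(z+sh)\le s^{k-2}\phi''(z+h)$ inside $[0,1]$. So $M_z(sh)\le s^kM_z(h)$ there,
with equality at $z=0$. Differentiating at $s=1$ gives $\mu=k-1$. Then
\eqref{eq:range} and the case $z=0$ give $\Lambda=\lambda^k$.

\emph{KL with the query second.} Here $\KL(p\|q)=\sum_i(p_i\ln(p_i/q_i)-p_i+q_i)$,
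which is the divergence of $e^x$ from $\ln q$ to $\ln p$. Put $L=\ln(1/\delta)$. Up to
a factor $e^z$, $M_z(h)$ is $M(h)=e^h-1-h$. The ratio $hM'(h)/M(h)$ lies in $[h,h+2]$
for $h>0$ and is at most $2$ for $h<0$. Hence $|\mu-L|\le1$. Since $e^{-h}M(h)$
increases for $h>0$, we have $\Lambda^\circ\ge M(L)/M(L/\lambda)\ge e^{L/c}$. By
\eqref{eq:taylor}, $\Lambda^\circ\le\lambda^2e^{L/c}$.

\emph{KL with the query first.} The asymmetry is the same by \eqref{eq:dual}, and
$\phi''(x)=1/x$. For $h>0$, \eqref{eq:taylor} gives $M_z(\lambda h)\le\lambda^2M_z(h)$
inside $I$. For $h<0$ it gives $h^2/(2z)\le M_z(h)\le h^2/z$. So
$\Lambda^\circ\le2\lambda^2$. With \eqref{eq:interior}, this completes
Table~\ref{tab}.

\subsection{Decomposability is needed.}

Bounded asymmetry no longer controls the exponent if the coordinates come in pairs.
For $0<\alpha\le1/2$ consider
\[
\phi(s,t)=s^2(7+t+t^2)+\alpha t^2\qquad\text{on }[0,1]^2 .
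\]
Its Hessian is positive definite, because $(1+2t)^2\le7+t+t^2$. Along any segment,
parametrized by $[0,1]$, its second derivative is a positive polynomial $g$ of degree
at most two. The two divergences between the ends are $\int_0^1\tau g(\tau)\,d\tau$ and
$\int_0^1(1-\tau)g(\tau)\,d\tau$. Two-point Gauss quadrature is exact for both, so
$\mu\le2+\sqrt3$.

The points $z=(0,0)$, $x=(0,1)$ and $y=(1,0)$ have $A=\alpha$, $F=7$ and
$G=\langle x-z,\nabla\phi(y)-\nabla\phi(z)\rangle=1$. For $c=8/7$ they satisfy
\eqref{eq:choice} with $1/\alpha$ in place of $\Lambda$. Sections~\ref{sec:hard}
and~\ref{sec:lb} use nothing else about the three points. So sums of copies of this
divergence have asymmetry below $4$ and obey Theorem~\ref{thm:lower} with the
arbitrarily large exponent $1/\alpha$.

\subsection{Comments on the range of the bounds.}

\begin{itemize}
\item The upper and lower exponents differ by the factor $\kappa$. For fixed $c$ this
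is only polylogarithmic in $\Lambda$ for the powers and for $\KL(p\|q)$. For
$\KL(q\|p)$ it determines the exponent up to a polynomial.
\item Our bounds match for search trees and, under the hypothesis of
Theorem~\ref{thm:upper}(3), for a constant number of probes. As in the Euclidean
case~\cite{AIP}, they do not exclude smaller cell probe structures that make
polylogarithmically many probes.
\item At polynomial space, Theorem~\ref{thm:lower} requires $\Omega(\Lambda)$ probes.
It says nothing when $r>\Lambda$, where the non-adaptive bound of~\cite{AV} still
applies.
\end{itemize}

\section{Open Questions}

For fixed $c$, can the factor $\kappa$ be replaced by $\log^{O(1)}\Lambda$ for every
decomposable divergence? What is the best query exponent at near-linear space, and how
does it depend on $\mu$? Finally, the von Neumann and log-determinant divergences are
not decomposable, but their generators are sums of one function over the eigenvalues.
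It would be interesting to know whether the dilation of that function governs them too.

\end{document}
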